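\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\probR}{\texttt{CM-probR}}
\newcommand{\depR}{\texttt{CM-depR}}
\newcommand{\dirP}{\texttt{CM-dirP}}

\title{Optimal Consulting Through a Coin Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the sale of information to a decision maker when both parties have budgets and their private signals may be correlated. Chen, Xu and Zheng proved that a consulting mechanism with probabilistic return earns as much as any interactive protocol. In this mechanism the buyer deposits his budget and is told which action to take. He then either loses the deposit or gets it back together with the seller's whole budget. Their proof passes through an exponential-size linear program and dualizes twice. We prove the same theorem, for public and private budgets, directly from the definitions. The seller simulates the given protocol, recommends the action the buyer would have taken, and rounds his payment to one of the two budget limits without changing its mean. The buyer could have flipped the rounding coin himself, so he gains no new deviation. The polynomial-size linear program and the optimal mechanisms for independent signals follow in a few lines.
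\end{abstract}

\section{Introduction}

A credit bureau advising a lender, or a data broker advising an advertiser, can sell what it knows in many ways. It can ask questions, release hints, and charge or refund money between one hint and the next. Finding the most profitable procedure therefore starts with showing that a small class of procedures suffices.

\citet{BKP} modeled such procedures as finite protocol trees, and \citet{CXZ} added budgets for the buyer and the seller. The main theorem of the latter paper, its Theorem~4.2, says that even with correlated signals some optimal protocol is a \emph{consulting mechanism with probabilistic return} (\probR). Such a mechanism makes a single recommendation, and its net payment is always either the buyer's budget $b$ or minus the seller's budget $M$. This paper gives a short proof of that theorem.

\subsection{Our Results}

The original proof \citep[Appendix~B]{CXZ} uses a revelation principle and six further lemmas. It reduces protocols to mechanisms that price each signal, and restricts posteriors to a finite set supplied by \citet{BKP}. This gives a linear program (LP) with exponentially many variables and constraints. The proof then takes the dual, eliminates variables, takes the dual again, reads the new program as a class of mechanisms, and merges posteriors.

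We replace all of these steps by one construction (Theorem~\ref{thm:main}). A run of any protocol ends with an action $a$ and a net payment $t\in[-M,b]$. The seller carries out the run privately, recommends $a$, and charges a random amount in $\{-M,b\}$ with mean $t$. One chain of relations, display~\eqref{eq:key}, verifies truthful reporting of the signal, truthful reporting of the budget, and obedience together. The proof uses only linearity of expectation and the fact that a linear function attains its maximum on a nonempty compact set. It needs no posteriors, duality or separate revelation lemma, and it treats public and private budgets at once.

The construction applies to every protocol, optimal or not, and preserves each buyer type's expected utility and expected payment. For completeness, we also recover the polynomial-size LP (Theorem~\ref{thm:lp}) and the two characterizations for independent signals (Theorem~\ref{thm:indep}). We do not revisit the extension by \citet{CXZ} to priors known only through samples.

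\subsection{Related Work}

The closest work is \citet{CXZ}, to whom the model, the consulting mechanisms and all three theorems below are due. Theirs is the only earlier proof of Theorem~\ref{thm:main} that we know of. The protocol trees, their reduction to one round for committed buyers, and the use of a deposit to keep the buyer from leaving come from \citet{BKP}.

Both ingredients of our proof are known. Playing an agent's strategy on his behalf and recommending the resulting action is the argument behind the revelation principle of \citet{Myerson}, who also noted that it gives an LP when all choice sets are finite. Signals are replaced by recommendations in the same way by \citet{KG} and \citet{BBS}. Replacing a payment by a lottery between zero and the whole budget is the ``randomized extraction'' of \citet[Section~2.1]{BCMX}, who use it to stop bidders in an auction from overstating their budgets. Our contribution is the observation that the two, applied together to the final outcome of a protocol, prove the whole theorem, even though payments here carry information and different types assess them differently.

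Later work treats neighboring models. \citet{CV} give a compact LP for menus of experiments with fixed prices. \citet{Cast} study a seller who can make refunds depend on the action actually taken, with the buyer's type independent of the state. \citet{GHWX} prove a succinct revelation principle for general principal-agent problems. Their application to selling information has one charge for each report and recommended action. Example~\ref{ex:box} shows that this format need not be optimal in the present model.

\section{Preliminaries}\label{sec:model}

\paragraph{Basic Setup.}
The seller (she) observes a signal $\omega\in\Omega$ and has a public budget $M\ge0$. The buyer (he) observes a signal $\theta\in\Theta$, has a budget $b\in B\subset[0,\infty)$, and must choose an action $a\in A$. The four sets are finite. If his net payment is $t$, his payoff is $u(\omega,\theta,a)-t$. The triple $(\omega,\theta,b)$ has an arbitrary distribution $\mu$, and both $u$ and $\mu$ are commonly known.

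We call $\tau=(\theta,b)$ the buyer's \emph{type}, and always write $\tau'=(\theta',b')$. Let $T$ be the set of types of positive probability.\footnote{To admit the other pairs as reports, add them to $T$ with arbitrary beliefs $\mu(\cdot\mid\tau)$. Nothing below changes.} A public budget is the case $|B|=1$. If the budget is random but publicly observed, condition on it.

\paragraph{The Design Space -- Generic Interactive Protocols.}
A \emph{protocol} is a publicly known finite rooted tree with three kinds of internal nodes. At a \emph{seller node}, a child is drawn from a prescribed distribution that depends on $\omega$. At a \emph{buyer node}, the buyer picks a child. At a \emph{transfer node}, he pays a prescribed amount, possibly negative, and moves to the only child. The \emph{net payment} at a node is the sum of the transfers made on the way to it, and it must be at least $-M$ at every node. The buyer sees the current node and may leave at any time, in particular just before a transfer. When he leaves or reaches a leaf, he takes an action.

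A \emph{strategy} $\sigma$ specifies the buyer's moves, when he leaves, and his final action, as possibly random functions of the current node. It is \emph{$b$-affordable} if it never enters a node whose net payment exceeds $b$. A buyer with budget $b$ may use any $b$-affordable strategy, and hence any strategy affordable with a smaller budget.

The \emph{outcome} of a run is the pair $(a,t)$ consisting of the action taken and the final net payment. Under a $b$-affordable strategy, $t\in[-M,b]$. Given $\omega$, the distribution of the outcome depends only on the protocol and the strategy, and not on the type of the buyer using that strategy.

\paragraph{Player Utilities and Revenue.}
The utility of strategy $\sigma$ to type $\tau$ is
\[
U_\tau(\sigma)=\E\,[\,u(\omega,\theta,a)-t\,],
\]
where $\omega\sim\mu(\cdot\mid\tau)$ and $(a,t)$ is the outcome of $\sigma$. Each type $\tau$ uses a \emph{best response} $\sigma_\tau$, that is, a $b$-affordable strategy maximizing $U_\tau$. One exists because the tree is finite. The \emph{revenue} is the expected final net payment when $(\omega,\tau)\sim\mu$. A protocol with specified best responses is \emph{optimal} if no protocol earns more under any choice of best responses.

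\section{Correlated Signals}\label{sec:corr}

This section makes no assumption on $\mu$. We first prove that \probR{} mechanisms are optimal, and then compute the best one.

\subsection{Optimality of \probR{} for Correlated Signals}

\begin{definition}[Consulting mechanism with probabilistic return, \citealp{CXZ}]\label{def:probR}
A \probR{} has the following steps.
\begin{enumerate}
\item The seller publishes a \emph{policy} $p$, which assigns to each type $\tau$ and signal $\omega$ a distribution $p_\tau(\omega,\cdot,\cdot)$ on $A\times\{-M,b\}$.
\item The buyer reports a type $\tau'$ and deposits $b'$.
\item The seller draws $(a,s)$ from $p_{\tau'}(\omega,\cdot,\cdot)$, recommends $a$, and refunds $b'-s$.
\end{enumerate}
The policy must be \emph{obedient}: for a truthful buyer who observes $(a,s)$, the action $a$ is optimal.
\end{definition}

Thus the refund is $0$ or $b'+M$, and the net payment is $s$. (\citet{CXZ} label the two cases ``$+$'' and ``$-$''.) These steps form a protocol whose net payment never falls below $-M$.

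Suppose that type $\tau$ reports $\tau'$ and, on observing $(a,s)$, takes the action $f(a,s)$. His utility is
\[
V_\tau(\tau',f)=\sum_{\omega,a,s}\mu(\omega\mid\tau)\,p_{\tau'}(\omega,a,s)\,\bigl(u(\omega,\theta,f(a,s))-s\bigr).
\]
Write $V_\tau$ for his utility from \emph{honest play}, meaning $\tau'=\tau$ and $f(a,s)=a$. The incentive compatibility and individual rationality constraints are
\begin{align}
V_\tau&\ge V_\tau(\tau',f)&&\text{for all $\tau,\tau'$ with $b'\le b$ and all $f:A\times\{-M,b'\}\to A$,}\tag{IC}\label{IC}\\
V_\tau&\ge\sum_\omega\mu(\omega\mid\tau)\,u(\omega,\theta,a)&&\text{for all $\tau$ and all $a\in A$.}\tag{IR}\label{IR}
\end{align}
These constraints make honest play a best response. Indeed, the buyer cannot deposit more than $b$. If he leaves before depositing, he learns nothing, and \eqref{IR} applies. After depositing he gains nothing by leaving, since only a message and a nonnegative refund remain, and so \eqref{IC} applies. Obedience is the case of \eqref{IC} in which $\tau'=\tau$ and $f$ departs from the recommendation at a single pair $(a,s)$.

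\begin{theorem}[{\citealp[Theorem~4.2]{CXZ}}]\label{thm:main}
For every prior $\mu$, and for both public and private buyer budgets, some \probR{} satisfying \eqref{IC} and \eqref{IR} is optimal among all generic interactive protocols.
\end{theorem}

\begin{proof}
For $t\in[-M,b]$, let $R_b(t)$ equal $b$ with probability $(t+M)/(b+M)$ and $-M$ otherwise, using a fresh coin. (If $b=M=0$, let $R_b(0)=0$.) Then $\E\,R_b(t)=t$.

Take any protocol and any best responses $(\sigma_\tau)_{\tau\in T}$. Define $p_\tau(\omega,\cdot,\cdot)$ to be the distribution of $(a,R_b(t))$, where $(a,t)$ is the outcome of $\sigma_\tau$ given $\omega$. Rounding preserves means, so honest play under $p$ yields the same revenue as the protocol.

To check the constraints, fix $\tau,\tau'$ with $b'\le b$ and a rule $f$. Consider the following strategy $\sigma$ in the \emph{original} protocol:
\begin{quote}
Follow $\sigma_{\tau'}$ until it stops, having paid $t$ and calling for action $a$. Privately draw $s=R_{b'}(t)$, and take the action $f(a,s)$ instead.
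\end{quote}
This strategy is $b'$-affordable, so type $\tau$ may use it. Given $\omega$, the pair $(a,s)$ has distribution $p_{\tau'}(\omega,\cdot,\cdot)$, and $\E[s\mid\omega,a,t]=t$. Taking expectations with $\omega\sim\mu(\cdot\mid\tau)$ gives
\begin{equation}\label{eq:key}
V_\tau(\tau',f)=\E\bigl[u(\omega,\theta,f(a,s))-s\bigr]=\E\bigl[u(\omega,\theta,f(a,s))-t\bigr]=U_\tau(\sigma)\le U_\tau(\sigma_\tau).
\end{equation}
For honest play $\sigma$ is $\sigma_\tau$ itself, so $V_\tau=U_\tau(\sigma_\tau)$. Hence \eqref{eq:key} is \eqref{IC}. We also get \eqref{IR}, because $\sigma_\tau$ is at least as good as leaving at the root and taking any fixed action.

Every protocol's revenue is therefore matched by a policy satisfying \eqref{IC} and \eqref{IR}. The set of such policies is nonempty, as the construction applies to the one-node protocol. It is compact, being defined by weak linear inequalities in a finite product of simplices. Revenue is linear in $p$, so some policy in this set maximizes it, and that policy is optimal among all protocols.
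\end{proof}

It matters that each payment is rounded, rather than averaged with the other payments that accompany the same recommendation. An average depends on whose belief is used to compute it. Rounding preserves the mean given each $\omega$, and hence under every belief. \citet{CXZ} remark that averaging fails, and the following example makes this concrete. It adds a side bet in the manner of \citet{CM} to the treasure box of \citet{BKP}, and is not needed for any proof.

\begin{example}\label{ex:box}
Let $\theta$ be a uniform bit and let $\omega=(x,y)$. The bit $y$ equals $\theta$ with probability $3/4$ given either value of $\theta$, and $x$ is a uniform bit independent of $(\theta,y)$. The buyer guesses $x$. A correct guess is worth $2$ to type $0$ and $6$ to type $1$, and a wrong guess is worth nothing. The budgets are $b=4$ and $M=0$.

By individual rationality, the two types pay at most $1$ and $3$ in expectation. Both bounds are attained by the \probR{} that ignores the report, recommends $x$, and keeps the deposit exactly when $y=1$.

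Suppose a truthful, obedient mechanism attained both bounds with a payment determined by the report and the recommendation. Type $0$ would always have to guess correctly. He gives every $\omega$ positive probability, so report $0$ would yield the recommendation $x$ for every $\omega$. Both types regard $x$ as uniform, so this report would cost $1$ in expectation to either of them. Type $1$ would then prefer it, a contradiction.
\end{example}

\subsection{Computing the Optimal \probR}

There are exponentially many rules $f$ in \eqref{IC}, but the best one chooses $f(a,s)$ separately for each pair $(a,s)$. As in \citet{CXZ}, we bound each of these maxima by a new variable. A policy satisfies \eqref{IC} if and only if there are numbers $z_{\tau,\tau',a,s}$ such that, for all $\tau,\tau'$ with $b'\le b$,
\begin{equation}\label{eq:lp}
\begin{aligned}
V_\tau&\ge\sum_{a,s}z_{\tau,\tau',a,s},\\
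z_{\tau,\tau',a,s}&\ge\sum_\omega\mu(\omega\mid\tau)\,p_{\tau'}(\omega,a,s)\,\bigl(u(\omega,\theta,a')-s\bigr)
\qquad\text{for all }a,a'\in A,\ s\in\{-M,b'\}.
\end{aligned}
\end{equation}
Maximizing the revenue $\sum_{\omega,\tau,a,s}\mu(\omega,\tau)\,p_\tau(\omega,a,s)\,s$ over policies $p$ and numbers $z$, subject to \eqref{eq:lp} and \eqref{IR}, is an LP. We have shown the following.

\begin{theorem}[{\citealp[Theorem~4.3]{CXZ}}]\label{thm:lp}
For both public and private budgets, an optimal \probR{} can be found by solving one LP of size polynomial in $|T|$, $|A|$ and $|\Omega|$.
\end{theorem}

\section{Independent Signals}\label{sec:indep}

When the type is independent of $\omega$, all types share one belief, and averaging the payments becomes harmless.

\begin{definition}[Consulting mechanisms with fixed prices, \citealp{CXZ}]
In a \emph{consulting mechanism with deposit and return} (\depR), the seller publishes for each type $\tau$ a price $t_\tau\in[-M,b]$ and an obedient recommendation rule, given by distributions $q_\tau(\omega,\cdot)$ on $A$. A buyer who reports $\tau'$ deposits $b'$, gets back $b'-t_{\tau'}$, and receives a recommendation drawn from $q_{\tau'}(\omega,\cdot)$. In a \emph{consulting mechanism with direct payment} (\dirP), a single payment of $t_{\tau'}$ replaces the deposit and the refund.
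\end{definition}

\begin{theorem}[{\citealp[Theorems~3.2 and~3.5]{CXZ}}]\label{thm:indep}
If $(\theta,b)$ is independent of $\omega$, then some incentive compatible and individually rational \depR{} is optimal. If in addition the budget is public, the same holds for \dirP.
\end{theorem}

Appendix~\ref{app:indep} derives this from Theorem~\ref{thm:main}.

\appendix

\section{Omitted Proof in Section~\ref{sec:indep}}\label{app:indep}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $p$ be the optimal policy from Theorem~\ref{thm:main}, and define a \depR{} by
\[
q_\tau(\omega,a)=\sum_s p_\tau(\omega,a,s),
\qquad
t_\tau=\sum_{\omega,a,s}\mu(\omega)\,p_\tau(\omega,a,s)\,s\ \in[-M,b].
\]
As before, the buyer learns nothing before the deposit and gains nothing by leaving after it. Suppose type $\tau$ reports $\tau'$ with $b'\le b$ and takes action $g(a)$ when recommended $a$. Since $\mu(\omega\mid\tau)=\mu(\omega)$, his utility is exactly $V_\tau(\tau',f)$ with $f(a,s)=g(a)$. Thus \eqref{IC} and \eqref{IR} for $p$ show that honest play is a best response, which includes obedience. The revenue $\sum_\tau\mu(\tau)\,t_\tau$ equals that of $p$, so this \depR{} is optimal.

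If the budget is public, \eqref{IC} already covers every report. Merging the deposit and the refund into one payment then creates no new deviation, and gives an optimal \dirP.
\end{proof}

\end{document}
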